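\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist{nosep}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{lemmaA}[theoremA]{Lemma}
\newtheorem{conjectureA}[theoremA]{Conjecture}
\newcommand{\cQ}{\mathcal{Q}}

\title{Every 3-connected graph has a longest cycle with a chord}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Thomassen's chord conjecture (every longest cycle in a $3$-connected graph
has a chord) has been open even in its existential form, which asks for just
one longest cycle with a chord. Thomassen proved this form for graphs of
minimum degree at least $4$. We prove it in full, together with the
existential form of Harvey's stronger conjecture: Every $2$-connected graph
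of minimum degree at least $3$ has a longest cycle with a chord.
\end{abstract}


\section{Introduction}
\label{s-introduction}

In 1976, Thomassen posed the following conjecture (see~\cite{Tho89}), which
is now listed among the unsolved problems in the book of Bondy and
Murty~\cite{BonMur}. (Statements coming from the literature carry letters,
and new ones carry numbers.)

\begin{conjectureA}[\cite{Tho89}]
\label{c-thomassen}
Every longest cycle in a $3$-connected graph has a chord.
\end{conjectureA}

The conjecture has been verified in several classes of graphs. These include
planar graphs of minimum degree at least $4$ (Zhang~\cite{Zhang}), cubic
graphs (Thomassen~\cite{Tho97}), graphs with no $K_{3,3}$-minor
(Birmel\'e~\cite{Bir}), and graphs of order $n$ and circumference at least
$n-\sqrt n$ (Wu and Zhang~\cite{WuZhaB}). Harvey proposed a stronger
statement, which Thomassen~\cite{Tho18} confirmed for cubic graphs. A further
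strengthening in terms of paths with prescribed ends is studied
in~\cite{Zhan,LiLiu}.

\begin{conjectureA}[\cite{Har}]
\label{c-harvey}
Every longest cycle in a $2$-connected graph of minimum degree at least $3$
has a chord.
\end{conjectureA}

For general $3$-connected graphs, it has not been known whether even one of
the longest cycles must have a chord. The closest result is the following
theorem of Thomassen from 2018, extended to cycles through a prescribed edge
by Wu and Zhang~\cite{WuZhaA}. (It is sometimes quoted without the degree
condition, but this condition is part of the theorem.)

\begin{theoremA}[\cite{Tho18}]
\label{t-degree4}
Every $3$-connected graph of minimum degree at least $4$ has a longest cycle
with a chord.
\end{theoremA}

Our main result lowers both bounds by one, and so it settles the existential
forms of Conjectures~\ref{c-thomassen} and~\ref{c-harvey}.

\begin{theorem}
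\label{t-main}
Every $2$-connected graph of minimum degree at least $3$ has a longest cycle
with a chord. Moreover, for each edge $e$ of such a graph, one of the longest
cycles through $e$ has a chord.
\end{theorem}

Neither bound can be lowered further. For the degree, consider a cycle. For
the connectivity, consider a cycle of length at least $5$ with a copy of
$K_4$ attached at each vertex.

We do not prove Conjectures~\ref{c-thomassen} and~\ref{c-harvey} themselves.
For an arbitrary longest cycle, we obtain the following.

\begin{theorem}
\label{t-every}
Let $C$ be a longest cycle in a $2$-connected graph of minimum degree at
least $3$. If every vertex outside $C$ has at most two neighbors on $C$, then
$C$ has a chord.
\end{theorem}

Both theorems are consequences of a statement on $(a,b)$-paths.

\begin{theorem}
\label{t-paths}
Let $a,b$ be distinct vertices of a $2$-connected graph $G$ in which all
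other vertices have degree at least $3$, and let $P$ be a longest
$(a,b)$-path. Then there is a longest $(a,b)$-path $Q$ (possibly $Q=P$) with
an interior vertex that has at least three neighbors in $V(P)\cap V(Q)$.
\end{theorem}

One step of our proof resembles the closure method of Kabela, Ryj\'a\v{c}ek and
Vr\'ana~\cite{KRV}. They apply local completions to a claw-free graph for as
long as it stays a counterexample, with no requirement that the outcome be
unique, and then describe the terminal graph by a system of cliques with
small overlaps. We work with the cliques created by local
completions at the contracted components of $G-V(P)$. Our closure operation
shrinks these cliques.

We rely on ideas of Thomassen~\cite{Tho97,Tho18}. In the cubic case, he
finds an independent set on the cycle by the Fleischner--Stiebitz
theorem~\cite{FleSti}, contracts the outside components into this set, and
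applies the lollipop method of Thomason~\cite{Thomason}. In general graphs,
the components share attachments, and the independent set may miss some of
them. The closure lets us match each troublesome missed component with a
component that is met twice. We then exploit this matching by adding up
parity identities over a family of subgraphs.

Section~\ref{s-preliminaries} defines the closure and deduces
Theorems~\ref{t-main} and~\ref{t-every} from Theorem~\ref{t-paths}.
Section~\ref{s-closed} describes closed systems of cliques, and
Section~\ref{s-parity} contains two parity lemmas. These tools are put
together in Section~\ref{s-proof}, where Theorem~\ref{t-paths} is proved.


\section{Preliminaries}
\label{s-preliminaries}

Terminology not explained here follows~\cite{BonMur}. Graphs are finite and
simple. Multigraphs may have parallel edges but no loops, and two paths in a
multigraph are distinct if their edge sets differ. An \emph{$(a,b)$-path} is
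a path with ends $a$ and $b$, and its remaining vertices are \emph{interior}.
A \emph{chord} of a cycle $C$ is an edge outside $E(C)$ with both ends
on~$C$. The \emph{local completion} at a vertex turns its neighborhood into a
clique.

Let $G$, $a$, $b$ and $P$ be as in Theorem~\ref{t-paths}. An \emph{outside
component} is a component of $G-V(P)$. For an outside component $K$, we write
$A(K)$ for the set of vertices of $P$ that have a neighbor in $K$. If $K$ is
contracted to a vertex and the local completion is performed at this vertex,
then $A(K)$ becomes a clique, each edge of which stands for a path
through~$K$. For this reason, we refer to subsets of $A(K)$ as cliques.

A two-vertex set $\{u,v\}\subseteq A(K)$ is a \emph{tight pair} of $K$ if
there is a vertex $x$ of $K$ such that
$$N_G(u)\cap V(K)=N_G(v)\cap V(K)=\{x\}
\quad\text{and}\quad N_G(x)\cap V(P)=\{u,v\}.$$
Either vertex of a tight pair determines $x$, and $x$ determines the pair.
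Hence distinct tight pairs of $K$ are disjoint.

A subset of $A(K)$ is \emph{admissible} for $K$ if it has at least two
vertices and is not a tight pair of $K$. The whole set $A(K)$ is admissible.
Indeed, $|A(K)|\geq2$ as $G$ is $2$-connected. If $A(K)$ were a tight pair,
then the corresponding vertex $x$ would have degree $2$ (if $V(K)=\{x\}$) or
would be a cutvertex of $G$ (otherwise).

A \emph{system of cliques} assigns to every outside component $K$ a set
$S_K\subseteq A(K)$ so that
\begin{itemize}
\item each $S_K$ is empty or admissible for $K$, and
\item each vertex of $P$ with a neighbor outside $P$ lies in some $S_K$.
\end{itemize}
A system is \emph{closed} if no $S_K$ can be replaced by a proper subset
without violating these conditions. We start with the system given by
$S_K=A(K)$ and make such replacements until none is available. The result is
a closed system, which we call a \emph{closure}. It may depend on the choices
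made, and any closure will serve.

We now derive the first two theorems from the third.

\begin{proof}[\bf Proof of Theorems~\ref{t-main} and~\ref{t-every}]
Let $e=ab$ be an edge and let $C$ be a longest cycle through $e$. Then
$P=C-e$ is a longest $(a,b)$-path. Let $Q$ be the path given by
Theorem~\ref{t-paths}, and let $x$ be its vertex with at least three
neighbors in $V(P)\cap V(Q)$. The cycle $Q+e$ is as long as $C$ and has a
chord at $x$. This proves the second part of Theorem~\ref{t-main}, and the
first part follows by choosing $e$ on a longest cycle.

If $C$ is as in Theorem~\ref{t-every}, we apply the same argument to $C$ and
any of its edges. The vertex $x$ has at least three neighbors on $C$, so it
lies on $C$ and is incident with a chord of $C$.
\end{proof}


\section{On closed systems of cliques}
\label{s-closed}

Throughout this section, we consider a fixed closed system. A vertex is a
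\emph{center} if it lies in $S_K$ for at least two outside components $K$.
The next lemma shows that the cliques overlap only in a very simple way.

\begin{lemma}
\label{l-closed}
Every set $S_K$ contains at most one center. If $S_K$ contains a center $v$,
then $S_K\setminus\{v\}$ is a single vertex or a tight pair of $K$.
\end{lemma}

\begin{proof}[\bf Proof]
Let $v\in S_K$ be a center. If $S_K\setminus\{v\}$ were admissible, it could
replace $S_K$. This gives the second statement, and in particular
$|S_K|\leq3$.

Suppose that $S_K$ contains another center $v'$. If $S_K=\{v,v'\}$, then
$S_K$ can be replaced by the empty set. If $|S_K|=3$, then
$S_K\setminus\{v\}$ and $S_K\setminus\{v'\}$ are distinct intersecting tight
pairs of $K$. Both cases are impossible.
\end{proof}

The \emph{petals} of a center $v$ are the sets $S_K\setminus\{v\}$ with
$v\in S_K$. Every center has at least two petals. By Lemma~\ref{l-closed},
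each petal has one or two vertices and contains no center, so all petals of
all centers are pairwise disjoint.

We shall select vertices of $P$ with the help of the following theorem of
Alishahi and Meunier, which is part of Theorem~1 in~\cite{AliMeu}.

\begin{theoremA}[\cite{AliMeu}]
\label{t-fair}
If the vertex set of a path is partitioned into sets $V_1,\dots,V_m$, then
the path has an independent set $Z$ such that
$|Z\cap V_j|\geq |V_j|/2-1$ for every $j$.
\end{theoremA}

\begin{lemma}
\label{l-independent}
There is a set $Z\subseteq V(P)$, no two vertices of which are consecutive on
$P$, with the following properties:
\begin{enumerate}
\item[$(1)$] $Z$ meets every set $S_K$ that has at least three vertices and
      contains no center,
\item[$(2)$] if $v\notin Z$ is a center, then $Z$ meets some petal of $v$,
\item[$(3)$] if $v\notin Z$ is a center, then among the two-vertex petals of
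      $v$, at least as many are contained in $Z$ as are disjoint from $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}[\bf Proof]
We form the following subsets of $V(P)$, called parts:
\begin{itemize}
\item for each set $S_K$ as in $(1)$, any three of its vertices,
\item for each center having a two-vertex petal, the center together with
      all its two-vertex petals,
\item for each remaining center, the center together with two of its petals.
\end{itemize}
The parts are pairwise disjoint, and each has odd size at least $3$. We put
the other vertices of $P$, if any, into one more set and apply
Theorem~\ref{t-fair}. The resulting set $Z$ has at least $k$ vertices in
every part of size $2k+1$. In particular, it meets every part, which gives
$(1)$ and $(2)$. If a center $v\notin Z$ has exactly $k$ two-vertex petals,
then these petals contain at least $k$ vertices of $Z$ in total, and $(3)$
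follows.
\end{proof}


\section{Parity and longest (a,b)-paths}
\label{s-parity}

Both lemmas of this section rest on the lollipop method~\cite{Thomason}. We
include proofs since we need them in forms adapted to our setting. The first
is a path version of a theorem of Cameron and Thomassen.

\begin{lemmaA}[cf.~\cite{CamTho}]
\label{l-parity}
Let $a,b$ be distinct vertices of a multigraph $H$, and let $O$ be the set of
vertices of odd degree other than $a$ and $b$. If $O\neq\emptyset$, then the
number of $(a,b)$-paths containing $O$ is even.
\end{lemmaA}

\begin{proof}[\bf Proof]
Let $\mathcal R$ be the set of paths in $H-b$ that start at $a$ and contain
$O$. Each of them has at least one edge. Let $m$ be the number of those whose
last vertex is not in $O$. We count the pairs $(R,f)$ such that
$R\in\mathcal R$ and $f\in E(H)\setminus E(R)$ is incident with the last
vertex $y$ of $R$. The path $R$ occurs in $d_H(y)-1$ pairs, so the number of
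pairs is congruent to $m$ modulo $2$.

Let $u$ denote the other end of $f$. If $u\notin V(R)\cup\{b\}$, then $R+f$
is a member of $\mathcal R$ ending outside $O$, and each such member arises
exactly once. So there are $m$ pairs of this kind. If $u\in V(R)$, let $f'$
be the edge of $R$ leaving $u$ towards $y$. The map
$(R,f)\mapsto(R-f'+f,f')$ is an involution without fixed points, so the
number of these pairs is even. It follows that the number of pairs with $u=b$
is even, and these pairs correspond to the $(a,b)$-paths containing $O$.
\end{proof}

The second lemma isolates an argument from Thomassen's proof for cubic
graphs.

\begin{lemmaA}[cf.~\cite{Tho97}]
\label{l-exchange}
Let $Q_1,Q_2$ be distinct $(a,b)$-paths in a graph $G$. Let $X_1,\dots,X_s$
be pairwise disjoint subsets of $V(G)\setminus\{a,b\}$, each inducing a
connected subgraph, and let $X$ be their union. Suppose that
\begin{enumerate}
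\item[$(1)$] each of $Q_1,Q_2$ has exactly one vertex in every $X_i$ and has
      no edge with both ends in $X$,
\item[$(2)$] $Q_1-X=Q_2-X$,
\item[$(3)$] a vertex of $X$ lying on both paths is incident with the same
      two edges in both.
\end{enumerate}
Then $G$ has an $(a,b)$-path longer than $Q_1$.
\end{lemmaA}

\begin{proof}[\bf Proof]
We use induction on $s$. The assumptions cannot hold for $s=0$. If the paths
share a vertex of some $X_i$, then we omit $X_i$ from the list and use
induction. So assume that they share no vertex of $X$.

Let $M$ be the multigraph obtained from $Q_1\cup Q_2$ by identifying the two
vertices in each $X_i$ to a vertex $x_i$ and adding a new edge $ab$. The two
paths give Hamilton cycles $C_1,C_2$ of $M$. Put $F=M-\{x_1,\dots,x_s\}$.
This graph consists of $s$ disjoint paths and lies in both cycles. If $F$ has
an isolated vertex, we split it into two vertices joined by a new edge of
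$F$, each of which keeps one edge of $C_1$ and one edge of $C_2$. After this,
every component of $F$ has two distinct ends, and each end has exactly two
edges to $\{x_1,\dots,x_s\}$.

Fix an edge $g$ of $C_1$ at $x_1$. Let $R$ be a Hamilton path of $M$ that
starts at $x_1$ with $g$ and contains $F$. The vertices $x_i$ and the
components of $F$ alternate along $R$, so $R$ terminates at an end of a
component of $F$. There are exactly two edges $f\notin E(R)$ at this end, and
hence the number of such pairs $(R,f)$ is even. If $f$ leads to
$x_i\neq x_1$, let $f'$ be the edge by which $R$ leaves $x_i$. As before,
$(R,f)\mapsto(R-f'+f,f')$ matches these pairs with each other. The remaining
pairs correspond to the Hamilton cycles containing $F$ and $g$, so the number
of such cycles is even.

One of them is $C_1$. Take another one, undo the splittings and delete the
added edge $ab$. We obtain an $(a,b)$-path $Q$ through $Q_1-X$ and all the
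vertices $x_i$. Replace each $x_i$ by a path in $G[X_i]$ joining the ends of
the two edges of $Q$ at $x_i$. If, for some $i$, one of these edges comes
from $Q_1$ and the other from $Q_2$, then the inserted path has at least two
vertices, and the result is longer than $Q_1$. Otherwise, $Q$ is a path of
$G$ which agrees with $Q_1$ or with $Q_2$ at each $X_i$. It is distinct from
$Q_1$ and agrees with $Q_1$ at $X_1$, so the induction hypothesis applies to
$Q_1$, $Q$ and $X_2,\dots,X_s$.
\end{proof}


\section{Proof of Theorem~\ref{t-paths}}
\label{s-proof}

The plan is as follows. From a closure and the set $Z$ of
Lemma~\ref{l-independent}, we build a multigraph in which every path between
the prescribed ends that covers $V(P)\setminus Z$ gives a longest path of
$G$. We divide the other usable vertices of this multigraph into classes.
Lemma~\ref{l-parity}, applied to a family of subgraphs, shows that an even
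number of the paths visit every class once. For an extremal choice of the
classes, two such paths satisfy the assumptions of Lemma~\ref{l-exchange},
which is a contradiction.

\begin{proof}[\bf Proof of Theorem~\ref{t-paths}]
Suppose that the theorem fails for $P$, that is,
\begin{itemize}
\item[$(*)$] for every longest $(a,b)$-path $Q$, each interior vertex of $Q$
      has at most two neighbors in $V(P)\cap V(Q)$.
\end{itemize}
Taking $Q=P$, we see that every interior vertex of $P$ has a neighbor outside
$P$. As $G$ is $2$-connected, $P$ has an interior vertex. If it had only one,
then an outside component adjacent to it would also be adjacent to $a$ or
$b$, and $P$ could be lengthened. So $P$ has at least two interior vertices.

Fix a closure $(S_K)$ and a set $Z$ given by Lemma~\ref{l-independent}. Since
$Z$ may contain $a$ or $b$, it is convenient to add new vertices $a_0,b_0$
and pendant edges $a_0a$, $bb_0$. Let $G'$ and $P'$ be the graph and the path
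so obtained from $G$ and $P$. Then $P'$ is a longest $(a_0,b_0)$-path in
$G'$. We put $F=P'-Z$ and call the vertices of $F$ \emph{black}. The graph
$F$ has $|Z|+1$ components, and some interior vertex of $P$ is black.

An outside component $K$ is \emph{free} if $A(K)\cap Z=\emptyset$, and it is
\emph{critical} if it is free and $|S_K|\geq3$. Let $K_1,\dots,K_t$ be the
critical components (possibly $t=0$). By Lemma~\ref{l-independent}(1), the
set $S_{K_i}$ contains a center $v_i$, which is black. By
Lemma~\ref{l-closed}, the petal $S_{K_i}\setminus\{v_i\}$ is a tight pair of
$K_i$, and this petal is disjoint from $Z$. Hence
Lemma~\ref{l-independent}(3) provides distinct outside components
$L_1,\dots,L_t$ with
$$S_{L_i}=\{v_i,z_i,z_i'\},\qquad z_i,z_i'\in Z .$$
The centers $v_i$ may coincide, but the $2t$ vertices $z_i,z_i'$ are
distinct.

We assign each outside component $K$ that is not free to one vertex of
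$A(K)\cap Z$, taking care to assign $L_i$ to $z_i$. For $z\in Z$, the
\emph{cluster} $W(z)$ consists of $z$ and the vertices of all components
assigned to $z$. The clusters and the vertex sets of the free components
induce connected subgraphs, and they partition the non-black vertices of
$G'$.

For every $K$ and every $u\in S_K$, we fix an edge $e(u,K)$ from $u$ to $K$.
Let $E_0$ consist of
\begin{enumerate}
\item[(i)] the edges of $P'$,
\item[(ii)] the edges $e(u,K)$, where $u\in S_K$ is black and is not a
      center,
\item[(iii)] the edges $e(v,K)$, where $v\in S_K$ is a center, $K$ is free
      and $|S_K|=2$,
\item[(iv)] for each black center $v$ incident with an even number of the
      edges in (i)--(iii), one edge $e(v,K)$ such that $v\in S_K$ and $K$ is
      not free.
\end{enumerate}
The component needed in (iv) exists by Lemma~\ref{l-independent}(2). Every
black interior vertex of $P$ lies in some $S_K$, and so it is incident with
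an odd number of edges of $E_0$. A free component that is not critical is
incident with zero or two edges of $E_0$.

We call the edges $e(v_i,K_i)$, $e(v_i,L_i)$ and $e(z_i',L_i)$, for
$1\leq i\leq t$, \emph{auxiliary}. (The edge $e(v_i,L_i)$ may belong to
$E_0$.) Let $H$ be the multigraph obtained from $G'$ by contracting every
cluster and every free component to a single \emph{white} vertex, and keeping
only the edges of $E_0$ and the auxiliary edges. We identify the edges of $H$
with the corresponding edges of $G'$. The black vertices induce $F$ in $H$.

Let $\cQ$ be the set of $(a_0,b_0)$-paths in $H$ that contain all black
vertices.

\begin{claim}
\label{c-1}
Every $Q\in\cQ$ has the following properties:
\begin{enumerate}
\item[$(1)$] $Q$ contains $F$ and exactly $|Z|$ white vertices, no two of
      them consecutive,
\item[$(2)$] the edges of $Q$ form a longest $(a_0,b_0)$-path $\widehat Q$ in
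      $G'$,
\item[$(3)$] if $x$ is a non-black vertex of $\widehat Q$, then every edge of
      $H$ that joins $x$ to a black vertex in $G'$ belongs to $Q$.
\end{enumerate}
\end{claim}

\begin{proof}
Deleting the white vertices from $Q$ leaves a spanning subgraph of $F$, which
has at least $|Z|+1$ components. So $Q$ has at least $|Z|$ white vertices,
and equality implies $(1)$. Replace each white vertex of $Q$ by a path inside
the corresponding connected subgraph, joining the ends of the two incident
edges of $Q$. The result is an $(a_0,b_0)$-path in $G'$, and so it has at
most $|V(F)|+|Z|$ vertices. Therefore $Q$ has exactly $|Z|$ white vertices,
and each inserted path is a single vertex. This proves $(1)$ and $(2)$.

In $(3)$, both neighbors of $x$ on $\widehat Q$ are black, so it suffices to
show that at most two edges of $H$ join $x$ to black vertices. If $x\in Z$,
the only such edges are those of $P'$. Otherwise, $x$ lies outside $P$ and is
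an interior vertex of the longest $(a,b)$-path $\widehat Q-\{a_0,b_0\}$. Its
black neighbors lie both on this path and on $P$, so there are at most two of
them by $(*)$.
\end{proof}

\begin{claim}
\label{c-2}
Let $Q\in\cQ$. Then every white vertex of $Q$ is a cluster or a critical
component, and $Q$ contains no auxiliary edge.
\end{claim}

\begin{proof}
Suppose that $Q$ visits a free component $K$, and let $uxu'$ be the subpath
of $\widehat Q$ with $x\in V(K)$. Then $u,u'\in S_K$. All neighbors of $x$ on
$P$ are black, so $N_G(x)\cap V(P)=\{u,u'\}$ by $(*)$. If $u$ had a neighbor
in $K$ other than $x$, we could replace the edge $ux$ by a longer path
through $K$, since $x$ is the only vertex of $\widehat Q$ in $K$. The same
applies to $u'$. Hence $\{u,u'\}$ is a tight pair of $K$.

As $S_K$ is admissible, we get $|S_K|\geq3$, and so $K=K_i$ for some $i$.
Distinct tight pairs of $K_i$ are disjoint, and thus
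$\{u,u'\}=S_{K_i}\setminus\{v_i\}$. In particular, $Q$ contains none of the
edges $e(v_i,K_i)$.

The edge $e(z_i',L_i)$ joins two white vertices, so it is not in $Q$ by
Claim~\ref{c-1}(1). Finally, a vertex of $\widehat Q$ in $L_i$ would be
joined by edges of $H$ to two black vertices of $S_{L_i}$, whereas $v_i$ is
the only one. Hence $e(v_i,L_i)$ is not in $Q$.
\end{proof}

For a set $J\subseteq\{1,\dots,t\}$, we define a pair $D_i$ of white vertices
and a set $T_i$ of auxiliary edges for each $i$:
$$
\begin{array}{lll}
D_i=\{K_i,\,W(z_i)\}, & T_i=\{e(v_i,K_i),\,e(v_i,L_i)\} & \text{if } i\notin J,\\[2pt]
D_i=\{W(z_i),\,W(z_i')\}, & T_i=\{e(z_i',L_i)\} & \text{if } i\in J.
\end{array}
$$
In both cases, $D_i$ is exactly the set of vertices of $H$ incident with an
odd number of edges of $T_i$. The sets $D_i$ are pairwise disjoint, and so
are the sets $T_i$.

We partition the $|Z|+t$ clusters and critical components into the $t$ pairs
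$D_i$ and singletons. This gives exactly $|Z|$ sets, which we call
\emph{$J$-classes}. A \emph{$J$-path} is a member of $\cQ$ with exactly one
vertex in every $J$-class.

\begin{claim}
\label{c-3}
For every $J$, the number of $J$-paths is even.
\end{claim}

\begin{proof}
For $\sigma\subseteq\{1,\dots,t\}$, let $H_\sigma$ be the spanning subgraph
of $H$ whose edge set is the symmetric difference of $E_0$ and
$\bigcup_{i\in\sigma}T_i$. In every $H_\sigma$, the black interior vertices
of $P$ have odd degree, and the non-critical free components have even
degree.

An $(a_0,b_0)$-path in $H_\sigma$ through all vertices of odd degree belongs
to $\cQ$. (If $a$ or $b$ is black, it lies on the path because $a_0$ and
$b_0$ have degree $1$.) On the other hand, Claim~\ref{c-2} shows that every
member of $\cQ$ is a path in every $H_\sigma$. Since $P$ has a black interior
vertex, Lemma~\ref{l-parity} applies. It shows that, for each $\sigma$, an
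even number of members of $\cQ$ contain all white vertices of odd degree in
$H_\sigma$.

For $Q\in\cQ$, let $n(Q)$ be the number of sets $\sigma$ such that $Q$
contains all white vertices of odd degree in $H_\sigma$. Summing over
$\sigma$, we find that $\sum_{Q\in\cQ}n(Q)$ is even.

If $Q$ contains both vertices of some $D_i$, then $n(Q)$ is even, because
adding $i$ to $\sigma$ or removing it changes only the parities of these two
vertices. Otherwise, $Q$ has at most one vertex in each $J$-class. By
Claims~\ref{c-1} and~\ref{c-2}, it has $|Z|$ vertices in the $|Z|$ classes,
so it is a $J$-path. The white vertices missed by a $J$-path are the
non-critical free components and one vertex of each $D_i$. The latter vertex
has even degree for exactly one of the two options $i\in\sigma$ and
$i\notin\sigma$, regardless of the rest of $\sigma$. Thus $n(Q)=1$ for every
$J$-path $Q$, and the claim follows.
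\end{proof}

The edges of $P'$ form an $\emptyset$-path. We may therefore fix an
inclusion-maximal set $J$ for which a $J$-path exists.

\begin{claim}
\label{c-4}
No $J$-path contains a vertex $K_i$ with $i\notin J$.
\end{claim}

\begin{proof}
Such a path avoids $W(z_i)$, which shares a $J$-class with $K_i$. It contains
$W(z_i')$, which forms a $J$-class by itself. Hence it is a
$(J\cup\{i\})$-path, contrary to the choice of $J$.
\end{proof}

By Claim~\ref{c-3}, there are two distinct $J$-paths $Q_1$ and $Q_2$. Let
$X_1,\dots,X_s$ be the following subsets of $V(G')$:
\begin{itemize}
\item the sets $V(K_i)$ for $i\in J$,
\item the sets $W(z_i)\cup W(z_i')$ for $i\in J$,
\item all the remaining clusters.
\end{itemize}
These sets are pairwise disjoint and contain no black vertex. Each induces a
connected subgraph of $G'$; for the second type, this holds because $z_i'$
has a neighbor in $L_i$, and $L_i$ is assigned to $z_i$.

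We check the assumptions of Lemma~\ref{l-exchange} for $\widehat Q_1$ and
$\widehat Q_2$. By Claims~\ref{c-1}, \ref{c-2} and~\ref{c-4}, each of these
paths consists of $F$ and exactly one vertex of every $X_j$, and both
neighbors of such a vertex on the path are black. This gives assumptions
$(1)$ and $(2)$. Assumption $(3)$ follows from Claim~\ref{c-1}(3). So $G'$
has an $(a_0,b_0)$-path longer than $\widehat Q_1$, which contradicts
Claim~\ref{c-1}(2).
\end{proof}


\section{Concluding remark}
\label{s-concluding}

Suppose that $P=C-ab$ for a chordless longest cycle $C$. Then the proof needs
$(*)$ only to ensure that a vertex of $\widehat Q$ outside $P'$ has at most
two black neighbors. In a cubic graph, this is automatic. There are no
centers, and a vertex outside $C$ with three neighbors on $C$ forms an
outside component by itself, so one of its neighbors lies in $Z$. The
argument therefore also covers Thomassen's theorem~\cite{Tho18} that every
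longest cycle in a $2$-connected cubic graph has a chord. To obtain
Conjectures~\ref{c-thomassen} and~\ref{c-harvey} by this method, one would
have to handle the remaining case, in which one of the paths $\widehat Q$
passes through an outside vertex with three or more black neighbors.


\end{document}
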